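\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\om}{{\Omega_d}}
\newcommand{\tu}{\tilde u}
\newcommand{\tv}{\tilde v}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\bydef}{:=}
\DeclareMathOperator{\diag}{diag}
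\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sech}{sech}

\title{Sharp Gershgorin disks up to the essential spectrum for localized solutions in PDEs and nonlocal equations on $\R^m$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the spectrum of the Jacobian $D\F(\tu)$ at a localized solution $\tu$ of a semilinear PDE, system or nonlocal equation on $\R^m$. For analytic symbols, a theorem of Cadiot encloses the eigenvalues at a positive distance from the essential spectrum in Gershgorin disks computed from the periodic problem on $(-d,d)^m$. We prove a Gershgorin theorem which requires neither the positive distance nor analyticity. For analytic symbols and semisimple eigenvalues, it doubles the exponential rate at which the radii decay in $d$, and the new rate is optimal. We also determine when the verification can succeed: all the eigenvalues in a bounded domain can be certified by this method, with their algebraic multiplicities, if and only if a limiting absorption bound holds at the boundary of the domain. Finally, we show that no finite enclosure can account for the whole discrete spectrum in general. Indeed, the Jacobian at every nonzero localized solution of the planar Swift--Hohenberg PDE has infinitely many eigenvalues accumulating at the essential spectrum.
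\end{abstract}

\begin{center}
{\bf\small Key words.} {\small Stability analysis, Gershgorin theorem, Unbounded domains, Limiting absorption principle, Computer-assisted proofs}

{\bf\small Mathematics Subject Classification (2020)}\\
{\small 35B35 $\cdot$ 35P15 $\cdot$ 47A10 $\cdot$ 65G20}
\end{center}

\section{Introduction}

In this paper, we are concerned with rigorous spectral enclosures for the linearization of
\begin{equation}\label{eq:main}
\F(u)\bydef \LL u+\mathbb{G}(u)=0\quad\text{on }\R^m
\end{equation}
at a \emph{localized solution} $\tu$, that is, a solution which vanishes at infinity. Here $\LL$ is a Fourier multiplier with a scalar or matrix symbol $l$, and $\mathbb{G}$ is a polynomial nonlinearity. The essential spectrum of $D\F(\tu)$ is the set $\Sigma$ of all eigenvalues of the matrices $l(\xi)$, $\xi\in\R^m$. What has to be computed is the spectrum in
\[
\sigma_0\bydef\C\setminus\Sigma ,
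\]
which contains the isolated unstable eigenvalues and the internal modes. The solution $\tu$ is usually known only through an approximation $u_0$ and an error bound $r_0$, both supplied by a computer-assisted existence proof such as those in \cite{CLN,CLNsh}.

\subsection{Computer-assisted spectral enclosures}

Eigenvalue bounds by homotopy and fixed point methods are surveyed in \cite{NPW}. In one space dimension, unstable eigenvalues can be counted with validated Evans functions \cite{BZ} or conjugate points \cite{BJ}. On bounded domains, recent counting methods use Gershgorin disks \cite{BCZ} or bordered operators \cite{vdBB}. Excluding spectrum up to the edge of $\Sigma$ is more delicate. It has been done for particular radial problems, numerically in \cite{DS} and rigorously in \cite{CHS,LPPSS}.

The closest work to ours is that of Cadiot \cite{Cadiot}, which applies in every dimension and to nonlocal equations. It was recently used by Blanco \cite{Blanco} for patterns without imposed symmetry. Let $U_0$ be the Fourier coefficients of $u_0$ on $\om\bydef(-d,d)^m$, and let $DF_d(U_0)$ be the Jacobian of the periodic problem. Given a closed Jordan domain at distance at least $\delta>0$ from $\Sigma$, Theorems 1.1 and 4.3 of \cite{Cadiot} provide disks around the approximate eigenvalues of $DF_d(U_0)$. Any isolated group of $k$ disks in the domain contains exactly $k$ eigenvalues of $D\F(\tu)$.

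That result leaves three points open. First, the symbols have to be analytic and the constants blow up as $\delta\to0$. For instance, an eigenvalue near $\Sigma$ in the Whitham equation could not be enclosed \cite[Section 5.2]{Cadiot}. Second, the radii are of first order, both in $r_0$ and in a periodization error of size $e^{-ad}$, where $a$ is the width of the strip of analyticity. Third, it is not shown that the disks ever become small enough to separate.

\subsection{Localization of the eigenvalues}

We address these three points. Our estimates are made in the spaces $L^2_{\pm s}$ with weights $(1+|x|)^{\pm s}$, and the symbols need $s$ continuous derivatives. The choice $s=0$ suffices away from $\Sigma$. We call a bounded open set $\J\subset\sigma_0$ \emph{$s$-regular} if the resolvent of $D\F(\tu)$ stays bounded from $L^2_s$ to $L^2_{-s}$ near $\partial\J$ (see Definition \ref{def:regular}). When $\overline\J$ avoids $\Sigma$, this only asks that $\partial\J$ contain no eigenvalue. The following is a simplified statement of Theorems \ref{th:disks}, \ref{th:complete} and \ref{th:rate} and Proposition \ref{prop:sharp}.

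\begin{theorem}\label{th:intro}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $\J$ be any bounded open subset of $\sigma_0$. Its closure may meet the essential spectrum. Select eigenvalues $\lambda_1,\dots,\lambda_k$ of the truncation of $DF_d(U_0)$ to the modes $|n|_\infty\le N$. There are explicit constants $\eta,M$ and radii $\epsilon_1,\dots,\epsilon_k$ with the following properties.
\begin{enumerate}[(i)]
\item If $\eta M<1$, the disks $\overline{B_{\epsilon_n}(\lambda_n)}$ cover the spectrum of $D\F(\tu)$ in $\J$. Any $j$ of them which lie in $\J$ and are disjoint from the others contain exactly $j$ eigenvalues, counted with algebraic multiplicity.
\item Suppose that the approximate solutions converge to $\tu$ as $d\to\infty$. One can achieve $\eta M<1$ with all the disks inside $\J$ if and only if $\J$ is $s$-regular. In that case, this is achieved for all large $d$ and all $N\ge N_0(d)$, and the radii tend to zero.
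\item If the symbols are analytic in a strip of width larger than $a$, and $u_0$ has the corresponding accuracy, then $\epsilon_n=O(e^{-2ad})$ at semisimple eigenvalues. The factor $2$ cannot be increased.
\end{enumerate}
\end{theorem}

In the example of Section \ref{sec:example}, the true distance between the periodic eigenvalue and the eigenvalue on $\R$ is $(48+o(1))e^{-2d}$. Our radius is $O(e^{-(2-\varepsilon)d})$ for every $\varepsilon>0$, while the radius of \cite{Cadiot} is at least $ce^{-d}$.

One would like to go further, and to list the whole discrete spectrum in a bounded region for every localized solution, with no condition at $\Sigma$. Our second result shows that this is impossible, and that it fails for every pattern in the main example of \cite{Cadiot,Blanco}.

\begin{theorem}\label{th:SH}
Let $\mu>0$ and $\nu_1,\nu_2\in\R$, and let $\tu\in H^4(\R^2)$ be any nonzero real solution of
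\begin{equation}\label{eq:SH}
\F(u)\bydef-\big((I+\Delta)^2u+\mu u+\nu_1u^2+\nu_2u^3\big)=0 .
\end{equation}
Then $D\F(\tu)$ has infinitely many eigenvalues in $(-\mu,\infty)$. They accumulate at the edge $-\mu$ of the essential spectrum.
\end{theorem}

The proof of Theorem \ref{th:intro} does not compare the resolvent on $\R^m$ with a periodic one near $\Sigma$. We keep $\LL$ on $\R^m$ and replace only the localized part of the Jacobian by its Fourier matrix. The resulting error $\eta$ is independent of the spectral parameter. Several tools are classical: Grushin problems \cite{SZ}, Gershgorin's theorem for analytic matrix functions \cite{BH}, two-sided Rayleigh quotients \cite{Osborn}, dual weighted residuals \cite{BR}, and weighted resolvent bounds at thresholds \cite{JK,JN,BC}. For Schr\"odinger operators in a periodic box, the doubled rate is known as an a priori estimate \cite{Luscher,CEM}. Here it is attained by validated radii, without self-adjointness or locality. Our results are analytical. We report no new interval computation, and we do not claim smaller radii than \cite{Cadiot} for every fixed $d$ and $N$.

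Section \ref{sec:setup} fixes the setting. The disks are constructed in Section \ref{sec:disks}, and Section \ref{sec:complete} treats completeness and the size of the radii. Section \ref{sec:appl} contains the applications and the proof of Theorem \ref{th:SH}.

\section{Presentation of the problem}\label{sec:setup}

\subsection{Notation and assumptions}

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$, so that our frequencies are $2\pi$ times those of \cite{Cadiot}. The multiplier with symbol $c$ is $c(D)$, and $\check c$ is its convolution kernel. We denote by $|\cdot|$ the Euclidean norm and the induced norms of linear and multilinear maps. Let $\jx\bydef1+|x|$. The space $L^2_t$ has norm $\|f\|_{(t)}\bydef\|\jx^tf\|_2$, and $\|\cdot\|_{t\to t'}$ is the norm of $\mathcal B(L^2_t,L^2_{t'})$. Adjoints refer to the product $(\cdot,\cdot)_2$ of $L^2$, which is linear in its first argument. Finally, $C^s_0$ is the space of functions whose derivatives of order at most $s$ are continuous and vanish at infinity.

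The unknown $u$ takes values in $\C^p$. We consider
\[
\LL=l(D),\qquad \mathbb{G}(u)=\cN(g(D)u),
\]
where $l$ is a $p\times p$ symbol, $g$ is a $p'\times p$ symbol, and $\cN:\C^{p'}\to\C^p$ is a polynomial with $\cN(0)=0$ and $\cN'(0)=0$. An integer $s\ge0$ is fixed throughout.

\begin{assumption}\label{ass:1}
The matrix $l(\xi)$ is invertible for all $\xi\in\R^m$, and both $l^{-1}$ and $b\bydef gl^{-1}$ belong to $C_0^s$.
\end{assumption}

For $s=0$ this is weaker than Assumptions 1 and 2 of \cite{Cadiot}, and it allows symbols such as $1+|\xi|^\alpha$ with any $\alpha>0$. Let $\mathcal H$ be the domain of $\LL$ in $L^2$, with norm $\|u\|_{\mathcal H}=\|\LL u\|_2$. By a localized solution we mean a zero $\tu\in\mathcal H$ of $\F$ such that $g(D)\tu$ is bounded and vanishes at infinity.

\begin{assumption}\label{ass:2}
We are given $u_0\in\mathcal H$ with $\jx^{2s}g(D)u_0\in L^\infty$, and numbers $r_0,r$ such that
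\[
\|\tu-u_0\|_{\mathcal H}\le r_0,\qquad \|\jx^{2s}g(D)(\tu-u_0)\|_\infty\le r .
\]
\end{assumption}

We set $\tv\bydef\cN'(g(D)\tu)$ and $v_0\bydef\cN'(g(D)u_0)$. For $j=2,3$, let $c_j$ bound $|\cN^{(j)}|$ on a ball containing the ranges of $g(D)\tu$ and $g(D)u_0$.

An existence proof provides $r_0$ and a bound $r_1\ge\|g(D)(\tu-u_0)\|_\infty$. If $b\in L^2$, as in \cite{Cadiot}, one can take $r_1=(2\pi)^{-m/2}\|b\|_2r_0$. This settles the case $s=0$, and the next lemma gives $r$ for $s>0$. We will repeatedly use the following consequence of the Neumann series, for Banach spaces $\mathcal X\hookrightarrow\mathcal Y$:
\begin{equation}\label{eq:split}
\text{if $\|S\|<1$ on $\mathcal X$ and on $\mathcal Y$, $y\in\mathcal Y$ and $y+Sy\in\mathcal X$, then $y\in\mathcal X$.}
\end{equation}

\begin{lemma}\label{lem:r}
Suppose that $\beta\bydef\int\jx^{2s}|\check b|\,dx$ is finite and that $\beta c_2r_1<1$. Then one can take
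\[
r=\frac{\|\jx^{2s}b(D)\F(u_0)\|_\infty+\beta r_1\|\jx^{2s}v_0\|_\infty}{1-\beta c_2r_1}.
\]
\end{lemma}
\begin{proof}
Let $y=g(D)(\tu-u_0)$. We have $\mathbb{G}(\tu)-\mathbb{G}(u_0)=(v_0+w)y$ with $\|w\|_\infty\le c_2r_1$. Applying $b(D)$ to $\F(\tu)-\F(u_0)$ gives
\[
y+\check b*(wy)=-b(D)\F(u_0)-\check b*(v_0y).
\]
Since $\langle x+x'\rangle\le\jx\langle x'\rangle$, convolution with $\check b$ has norm at most $\beta$ on $L^\infty$ and on $\jx^{-2s}L^\infty$. By \eqref{eq:split}, $y$ belongs to the latter space. Taking norms gives the bound.
\end{proof}

\subsection{Fourier coefficients counterparts}

We identify sequences of Fourier coefficients with functions supported in $\overline\om$, through the orthonormal family $e_n=|\om|^{-1/2}\one_\om e^{i\pi n\cdot x/d}$, $n\in\mathbb Z^m$. The periodic multiplier with symbol $c$ is then the operator
\[
c(D_d)f\bydef\sum_{n}c(\pi n/d)\Big(\int f\,\overline{e_n}\Big)e_n .
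\]
Let $\pi^N$ be the orthogonal projection of $L^2$ onto the modes $|n|_\infty\le N$. Let $U_0$ be a finite sequence of Fourier coefficients. The periodic Jacobian has the form
\[
DF_d(U_0)=l(D_d)+v_d\,g(D_d),
\]
where $v_d$ is bounded and supported in $\overline\om$. When $g$ is polynomial and $u_0$ is the function with coefficients $U_0$ (with vanishing traces, as in \cite{CLN}), we have $v_d=v_0$. We set
\[
B_d\bydef l^{-1}(D_d),\qquad K_d\bydef v_db(D_d),\qquad B^N\bydef\pi^NB_d,\qquad K^N\bydef\pi^NK_d\pi^N .
\]
We denote by $A^N$ the matrix $\pi^NDF_d(U_0)\pi^N$, acting on $\ran\pi^N$.

\begin{definition}
A family of data $(u_0,U_0,r_0,r)$ indexed by $d$ is \emph{convergent} if $r_0+r+\|\jx^{2s}(v_d-\tv)\|_\infty\to0$ as $d\to\infty$. The constants $c_2,c_3$ are then taken independent of $d$.
\end{definition}

\begin{remark}\label{rem:data}
Convergent data exist, for example, if $g=I$, $l$ is polynomially bounded and $\beta<\infty$. Indeed, $\tu=-\check b*(w\tu)$ with $w\in C_0^0$. Splitting $w$ into a compactly supported part and a small part, \eqref{eq:split} gives $\jx^{2s}\tu\in C^0_0$. By mollifying and cutting off, we approximate $\tu$ in both norms of Assumption \ref{ass:2} by some $h\in C_c^\infty(\om)$. Let $\chi=\prod_j\cos^{2n}(\pi x_j/2d)$ with $n$ large. We then take for $u_0$ the product of $\one_\om\chi$ with a partial Fourier sum of $h/\chi$.
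\end{remark}

\begin{lemma}\label{lem:conv}
Let $c\in C^s_0$. The operators $c(D)$ and $c(D_d)$ have norm at most $C\|c\|_{C^s}$ on $L^2_{\pm s}$, uniformly in $d\ge1$, and $c(D_d)\to c(D)$ strongly on these spaces. For convergent data, $v_dc(D_d)\to\tv c(D)$ in $\mathcal B(L^2_{-s},L^2_s)$, and the limit is compact.
\end{lemma}
\begin{proof}
On $\om$, the modulus of $\frac d\pi(e^{i\pi x_j/d}-1)$ lies between $\frac2\pi|x_j|$ and $|x_j|$. Multiplication by this function acts on Fourier coefficients as a difference quotient of step $\pi/d$. The discrete and continuous Leibniz rules give the bounds on $L^2_s$, and duality gives them on $L^2_{-s}$.

By density, it suffices to prove the convergence statements when $\check c\in C_c^\infty$. In that case $c(D_d)$ has the kernel $\sum_n\check c(x-y+2dn)$ on $\om\times\om$. Hence, for a bounded set $\mathcal O$ and large $d$,
\[
c(D_d)\one_{\mathcal O}=c(D)\one_{\mathcal O},\qquad \one_{\mathcal O}c(D_d)=\one_{\mathcal O}c(D).
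\]
The first identity gives the strong convergence. The second gives the norm convergence, because $\tv$ is a limit of compactly supported functions for the norm $\|\jx^{2s}\cdot\|_\infty$. Each $v_dc(D_d)$ is compact since $c$ vanishes at infinity.
\end{proof}

\subsection{Some spectral properties}

Let
\[
\A\bydef D\F(\tu)=\LL+\tv g(D),\qquad \B\bydef\LL^{-1},\qquad \K\bydef\tv b(D),\qquad\K_0\bydef v_0b(D).
\]
Assumption \ref{ass:2} gives
\begin{equation}\label{eq:Cr}
\|\K-\K_0\|_{-s\to s}\le\mathcal Cr,\qquad\text{where }\mathcal C\bydef c_2\|b(D)\|_{-s\to-s}.
\end{equation}
The operator $\K$ is compact on $L^2$, since $\tv$ and $b$ vanish at infinity. Thus $\A$ is closed with domain $\mathcal H$. We work with the bounded operators
\[
T(\lambda)\bydef(\A-\lambda)\B=I+\K-\lambda\B,\qquad Q(\lambda)\bydef(I-\lambda\B)^{-1}\quad(\lambda\in\sigma_0).
\]
Note that $Q(\lambda)-I$ is the multiplier with symbol $\lambda(l-\lambda)^{-1}$, which is a holomorphic function of $\lambda\in\sigma_0$ with values in $C_0^s$. Since $T=(I+\K Q)Q^{-1}$, the operator $T(\lambda)$ is Fredholm of index zero on $\sigma_0$.

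\begin{definition}\label{def:regular}
A bounded open set $\J\subset\sigma_0$ is \emph{$s$-regular} if there is a compact set $\J_0\subset\J$ such that $\J\setminus\J_0$ does not meet $\sigma(\A)$ and
\[
\sup_{\lambda\in\J\setminus\J_0}\|\LL(\A-\lambda)^{-1}\|_{s\to-s}<\infty .
\]
\end{definition}

By the analytic Fredholm theorem, the spectrum in an $s$-regular set consists of finitely many eigenvalues of finite algebraic multiplicity. If $\overline\J\subset\sigma_0$ and $\partial\J$ contains no eigenvalue, then $\J$ is $s$-regular for every $s\geq 0$. At points of $\Sigma$, the definition is the bound of the limiting absorption principle. Its relation to embedded eigenvalues and threshold resonances is discussed in \cite{JK,JN,BC}.

\section{Control of the spectrum of $D\F(\tu)$ using Gershgorin disks}\label{sec:disks}

Let $k\ge0$. We choose centers $\lambda_1,\dots,\lambda_k\in\C$, a $k\times k$ matrix $\Lambda$, and two families $\Phi=(\phi_1,\dots,\phi_k)$ and $\Psi=(\psi_1,\dots,\psi_k)$ in $L^2_s$. We view these families as operators from $\C^k$ to $L^2$ and normalize them by
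\begin{equation}\label{eq:norm}
\Psi^*\B\Phi=I .
\end{equation}
The results of this section hold for any such choice. In practice, the $\lambda_n$ are selected eigenvalues of $A^N$, the $B^N\phi_n$ are right eigenvectors, $\Psi$ spans the corresponding left eigenvectors, and $\Lambda=\diag(\lambda_n)$. The other eigenvalues of $A^N$ receive no disk. This matters near $\Sigma$, where they need not correspond to eigenvalues of $\A$.

On $L^2\times\C^k$, consider the bordered operators
\[
\cP(\lambda)\bydef\begin{pmatrix}I+\K-\lambda\B&\B\Phi\\ \Psi^*\B&0\end{pmatrix},\qquad
\cP^N(\lambda)\bydef\begin{pmatrix}I+K^N-\lambda\B&\B\Phi\\ \Psi^*\B&0\end{pmatrix}.
\]
The second one can be inverted by means of a finite matrix. For $(y,c)\in\ran\pi^N\times\C^k$ and $f\in L^2_{-s}$, let
\[
X(y,c)\bydef y+\B\Phi c,\qquad Yf\bydef(K^Nf,\Psi^*\B f),\qquad \mathsf D(\lambda)\bydef\diag(I,0)+YQ(\lambda)X .
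\]

\begin{lemma}\label{lem:model}
Let $\lambda\in\sigma_0$. Then $\cP^N(\lambda)$ is invertible if and only if the matrix $\mathsf D(\lambda)$ is. In that case, the upper left block of $\cP^N(\lambda)^{-1}$ is
\[
E^N(\lambda)\bydef Q(\lambda)-Q(\lambda)X\,\mathsf D(\lambda)^{-1}\,YQ(\lambda).
\]
\end{lemma}
\begin{proof}
Introduce the unknown $w=(K^Nf,c)$. The equation $\cP^N(f,c)=(h,c')$ is equivalent to
\[
f=Q(h-Xw),\qquad Yf=\diag(I,0)w+(0,c').
\]
Its solutions are therefore in bijection with those of $\mathsf Dw=YQh-(0,c')$.
\end{proof}

We next use the equation $\F(\tu)=0$ to control the unknown operator $\K-\K_0$ to second order. Let $\mathcal S\subset L^2$ be a closed subspace known to contain $\LL(\tu-u_0)$, and let $P_{\mathcal S}$ be its orthogonal projection. It may encode the symmetries or phase conditions of the existence proof, and $\mathcal S=L^2$ is allowed. Define $\ell_{nj}\in L^2$ by
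\[
(f,\ell_{nj})_2=\big(\cN''(g(D)u_0)[b(D)f,b(D)\phi_j],\psi_n\big)_2\qquad\text{for all }f\in L^2 .
\]

\begin{lemma}\label{lem:dual}
For arbitrary $z_{nj}\in L^2$, $1\le n,j\le k$, let
\begin{align*}
\widehat\Lambda_{nj}&\bydef((I+\K_0)\phi_j,\psi_n)_2-(\F(u_0),z_{nj})_2,\\
\tau_{nj}&\bydef r_0\big\|P_{\mathcal S}\big(\ell_{nj}-(I+\K_0)^*z_{nj}\big)\big\|_2+\tfrac12\|b\|_\infty\, r\big(c_2r_0\|z_{nj}\|_2+c_3r\|\phi_j\|_2\|\psi_n\|_2\big).
\end{align*}
Then $|((I+\K)\phi_j,\psi_n)_2-\widehat\Lambda_{nj}|\le\tau_{nj}$.
\end{lemma}
\begin{proof}
Let $h=\LL(\tu-u_0)$ and $y=b(D)h$, so that $\|y\|_\infty\le r$ and $\|y\|_2\le\|b\|_\infty r_0$. Taylor's formula for $\cN'$ gives
\[
|((\K-\K_0)\phi_j,\psi_n)_2-(h,\ell_{nj})_2|\le\tfrac12c_3r^2\|b\|_\infty\|\phi_j\|_2\|\psi_n\|_2 .
\]
Taylor's formula for $\cN$ gives $0=\F(u_0)+(I+\K_0)h+e$ with $\|e\|_2\le\frac12c_2r\|b\|_\infty r_0$. Hence
\[
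(h,\ell_{nj})_2+(\F(u_0),z_{nj})_2=(h,\ell_{nj}-(I+\K_0)^*z_{nj})_2-(e,z_{nj})_2,
\]
and we conclude using $h\in\mathcal S$.
\end{proof}

We can now state the enclosure. None of its constants involves $\tu$, except through $r_0$ and $r$. Below, $(\cdot)_j$ denotes the $j$-th column.

\begin{theorem}\label{th:disks}
Let Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $\J\subset\sigma_0$ be an open set on which $\mathsf D$ is invertible. Consider constants satisfying
\begin{align*}
M&\ge\sup_{\lambda\in\J}\|E^N(\lambda)\|_{s\to-s},&
\rho_j&\ge\|((I+\K_0)\Phi-\B\Phi\Lambda)_j\|_{(s)}+\mathcal Cr\|\phi_j\|_{(-s)},\\
\eta&\ge\|\K_0-K^N\|_{-s\to s}+\mathcal Cr,&
\rho'_n&\ge\|((I+\K_0)^*\Psi-\B^*\Psi\Lambda^*)_n\|_{(s)}+\mathcal Cr\|\psi_n\|_{(-s)}.
\end{align*}
Suppose that $\eta M<1$, and define
\begin{equation}\label{eq:radii}
\epsilon_n\bydef\sum_{j=1}^k\Big(|\widehat\Lambda_{nj}-\lambda_n\delta_{nj}|+\tau_{nj}+\frac{M\rho'_n\rho_j}{1-\eta M}\Big),\qquad \mathcal D_n\bydef\{\lambda:|\lambda-\lambda_n|\le\epsilon_n\}.
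\end{equation}
Then $\sigma(D\F(\tu))\cap\J\subset\bigcup_{n=1}^k\mathcal D_n$. Moreover, let $\mathcal I\subset\{1,\dots,k\}$. If $\bigcup_{n\in\mathcal I}\mathcal D_n$ lies in $\J$ and is disjoint from the other disks, then it contains exactly $|\mathcal I|$ eigenvalues of $D\F(\tu)$, counted with algebraic multiplicity.
\end{theorem}
\begin{proof}
Let $\lambda\in\J$ and $W=\K-K^N$. By \eqref{eq:Cr}, $\|W\|_{-s\to s}\le\eta$, so that $I+WE^N$ is invertible on $L^2_s$. It is also invertible on $L^2$, because $WE^N$ maps $L^2$ into $L^2_s$. Now $\cP(\cP^N)^{-1}$ is block upper triangular with diagonal $(I+WE^N,I)$. Therefore $\cP$ is invertible, and
\[
\cP^{-1}=\begin{pmatrix}E&E_+\\E_-&E_{-+}\end{pmatrix},\qquad E=E^N(I+WE^N)^{-1},\qquad\|E\|_{s\to-s}\le\frac M{1-\eta M}.
\]
All the blocks are holomorphic in $\J$. By Schur's formula, $T$ is invertible if and only if the $k\times k$ matrix $E_{-+}$ is, and then
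\begin{equation}\label{eq:schur}
T^{-1}=E-E_+E_{-+}^{-1}E_- .
\end{equation}
Differentiating $\cP^{-1}$ in $\lambda$ gives $E_{-+}'=E_-\B E_+$. Since $(\A-\lambda)^{-1}=\B T^{-1}$, the Riesz projection of $\A$ at an isolated zero of $\det E_{-+}$ has trace $\frac1{2\pi i}\oint\operatorname{tr}(E_{-+}^{-1}E_{-+}')\,d\lambda$. Hence the algebraic multiplicity equals the order of the zero.

Let $R=(I+\K)\Phi-\B\Phi\Lambda$ and $R'=\Psi^*(I+\K)-\Lambda\Psi^*\B$. By \eqref{eq:Cr}, the $j$-th column of $R$ has norm at most $\rho_j$ in $L^2_s$, and the $n$-th row of $R'$ has norm at most $\rho_n'$ as a functional on $L^2_{-s}$. Using \eqref{eq:norm},
\[
\cP\begin{pmatrix}\Phi\\ \lambda-\Lambda\end{pmatrix}=\begin{pmatrix}R\\ I\end{pmatrix},\qquad
\begin{pmatrix}\Psi^*&\lambda-\Lambda\end{pmatrix}\cP=\begin{pmatrix}R'&I\end{pmatrix}.
\]
Multiplying by $\cP^{-1}$, we get $\Phi=ER+E_+$, $\lambda-\Lambda=E_-R+E_{-+}$ and $\Psi^*=R'E+E_-$. Consequently
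\begin{equation}\label{eq:blocks}
E_+=\Phi-ER,\qquad E_-=\Psi^*-R'E,\qquad E_{-+}=\lambda-\Psi^*(I+\K)\Phi+R'ER .
\end{equation}
By Lemma \ref{lem:dual}, we obtain
\[
E_{-+}(\lambda)=\diag(\lambda-\lambda_n)+G(\lambda),\qquad\text{where }\sum_j|G_{nj}(\lambda)|\le\epsilon_n\text{ for all }\lambda\in\J .
\]
For $t\in[0,1]$ and $\lambda\in\J$ outside the disks, the matrix $\diag(\lambda-\lambda_n)+tG(\lambda)$ is strictly diagonally dominant, hence invertible. The case $t=1$ proves the inclusion.

For the count, take a cycle in $\J\setminus\bigcup_n\mathcal D_n$ with winding number one around $\bigcup_{n\in\mathcal I}\mathcal D_n$, and zero around the other disks and $\C\setminus\J$. By the argument principle, the number of enclosed zeros of the determinant does not depend on $t$. It equals $|\mathcal I|$ at $t=0$.
\end{proof}

\begin{remark}\label{rem:use}
The constant $\eta$ does not depend on $\J$. It splits into $\mathcal Cr$, the periodization error $\|\K_0-K_d\|$ and the truncation error $\|K_d-K^N\|$. For $s=0$, quantities of this kind are already estimated in the existence proof \cite{CLN}. The evaluation of $M$ is discussed in Section \ref{sec:M}.

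The functions $\phi_n,\psi_n$ need not be supported in $\overline\om$. For a weakly localized eigenfunction, one may use null vectors of $I+K^N-\lambda_n\B$ and of its adjoint, which are obtained from a finite matrix as in Lemma \ref{lem:model}. With $\Lambda=\diag(\lambda_n)$, one can then take $\rho_n=\eta\|\phi_n\|_{(-s)}$ and $\rho_n'=\eta\|\psi_n\|_{(-s)}$, however slowly these functions decay.
\end{remark}

\section{Completeness of the method and size of the disks}\label{sec:complete}

\subsection{A necessary and sufficient condition}

For fixed $d$, the operators $B_d$ and $K_d$ are compact and act on $L^2(\om)$. We can thus choose $N_0(d)$ such that
\begin{equation}\label{eq:N0}
\|B^N-B_d\|_{-s\to s}+\|K^N-K_d\|_{-s\to s}\le e^{-d^2}\qquad\text{for all }N\ge N_0(d).
\end{equation}
This choice is convenient, and we make no attempt to optimize it. Limits and $O(\cdot)$ terms below refer to $d\to\infty$, uniformly in $N\ge N_0(d)$. The constants $M,\eta,\rho_j,\rho_n'$ are given their smallest admissible values.

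\begin{theorem}\label{th:complete}
Let $\J\subset\sigma_0$ be open and bounded.
\begin{enumerate}[(a)]
\item If the hypotheses of Theorem \ref{th:disks} hold for some data, with all the disks contained in $\J$, then $\J$ is $s$-regular.
\item Conversely, suppose that $\J$ is $s$-regular and that the data are convergent. Let $k$ be the total algebraic multiplicity of the eigenvalues of $\A$ in $\J$. Then exactly $k$ eigenvalues $\lambda_1,\dots,\lambda_k$ of $A^N$ converge to these eigenvalues. One can choose bases $B^N\Phi$ and $\Psi$ of the corresponding right and left spectral subspaces such that $\mathsf D$ is invertible on $\J$ for large $d$, and
\[
M=O(1),\qquad\eta\to0,\qquad\epsilon_n\to0 .
\]
In particular, for large $d$, Theorem \ref{th:disks} isolates each eigenvalue in $\J$, gives its multiplicity, and proves that there is no other.
\end{enumerate}
\end{theorem}
\begin{proof}
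(a) Let $\J_0\subset\J$ be a closed $\varepsilon$-neighborhood of the disks. On $\J\setminus\J_0$, diagonal dominance bounds the $\ell^\infty$ operator norm of $E_{-+}^{-1}$ by $1/\varepsilon$. Then \eqref{eq:schur} and \eqref{eq:blocks} bound $T^{-1}=\LL(\A-\lambda)^{-1}$ from $L^2_s$ to $L^2_{-s}$.

(b) Lemma \ref{lem:conv}, \eqref{eq:Cr} and \eqref{eq:N0} give $\eta\to0$.

\emph{Step 1: spectral projections.} Let $T_d^N=I+K^N-\lambda B^N$ and $Q_d^N=(I-\lambda B^N)^{-1}$. Thus $T_d^N$ equals $(A^N-\lambda)B^N$ on $\ran\pi^N$ and the identity on $\ker\pi^N$. Let $\lambda$ range over a compact subset of $\sigma_0\setminus\sigma(\A)$. Apply Lemma \ref{lem:conv} to the symbols $(l-\lambda)^{-1}$ and $b(I-\lambda l^{-1})^{-1}$, and use \eqref{eq:N0}. Uniformly in $\lambda$, the operators $Q_d^N$ are bounded and converge strongly to $Q$ on $L^2_{\pm s}$, and $K^NQ_d^N$ converges in $\mathcal B(L^2_{-s},L^2_s)$ to the compact operator $\K Q$. Moreover, $I+\K Q$ is invertible on $L^2$, hence on $L^2_s$. It follows that
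\begin{equation}\label{eq:resconv}
(T_d^N)^{-1}-Q_d^N=-Q_d^N(I+K^NQ_d^N)^{-1}K^NQ_d^N\longrightarrow T^{-1}-Q\quad\text{in }\mathcal B(L^2_{-s},L^2_s).
\end{equation}

For each eigenvalue $\mu\in\J$ of $\A$, integrate over a fixed small circle around $\mu$ and set
\[
\Pi_\mu=-\frac1{2\pi i}\oint T^{-1}d\lambda,\qquad\Pi_\mu^N=-\frac1{2\pi i}\oint(T_d^N)^{-1}d\lambda .
\]
Since $Q$ and $Q_d^N$ are holomorphic in $\sigma_0$, we get $\Pi^N_\mu\to\Pi_\mu$ in $\mathcal B(L^2_{-s},L^2_s)$. The Riesz projections of $A^N$ and $\A$ are $B^N\Pi^N_\mu$ and $\B\Pi_\mu$. The former converges in norm to the latter, because $\Pi_\mu$ has finite rank. Their ranks thus agree for large $d$. As the circle is arbitrarily small, the claim on the eigenvalues of $A^N$ follows.

\emph{Step 2: choice of bases.} Write $\Pi_\mu=\tilde\Phi_\mu\tilde\Psi_\mu^*$, where $\B\tilde\Phi_\mu$ is a Jordan basis for $\A$ with upper triangular Jordan matrix $\tilde\Lambda_\mu$. The columns of $\tilde\Phi_\mu$ and $\tilde\Psi_\mu$ lie in $L^2_s$. Collecting the blocks for all $\mu$, we have
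\[
\tilde\Psi^*\B\tilde\Phi=I,\qquad(I+\K)\tilde\Phi=\B\tilde\Phi\tilde\Lambda,\qquad\tilde\Psi^*(I+\K)=\tilde\Lambda\tilde\Psi^*\B .
\]
The families $\Pi^N_\mu\B\tilde\Phi_\mu$ and $(\Pi_\mu^N)^*\B^*\tilde\Psi_\mu$ converge in $L^2_s$ to $\tilde\Phi_\mu$ and $\tilde\Psi_\mu$. Multiplying the first by a matrix tending to $I$, we obtain $\Phi_\mu$ with $\tilde\Psi_\mu^*\B\Phi_\mu=I$. Let $\Phi$ collect the $\Phi_\mu$. Collecting the second families and multiplying by a matrix tending to $I$, we obtain $\Psi$ satisfying \eqref{eq:norm}. Finally, let $\Lambda=\diag(\Lambda_\mu)$ be the matrix of $A^N$ in the basis $B^N\Phi$, so that
\begin{equation}\label{eq:galerkin}
(I+K^N)\Phi=B^N\Phi\Lambda .
\end{equation}
Applying $\tilde\Psi^*$ shows that $\Lambda\to\tilde\Lambda$. Taking $z_{nj}=0$, we get $\widehat\Lambda\to\tilde\Lambda$ and $\tau_{nj},\rho_j,\rho_n'\to0$.

\emph{Step 3: the bound on $M$.} Let $\tilde\cP$ be the operator $\cP$ built with $\tilde\Phi$ and $\tilde\Psi$, and let $P=\B\tilde\Phi\tilde\Psi^*$ be the total Riesz projection. Direct multiplication gives
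\[
\tilde\cP(\lambda)^{-1}=\begin{pmatrix}\LL(\A-\lambda)^{-1}(I-P)&\tilde\Phi\\ \tilde\Psi^*&\lambda-\tilde\Lambda\end{pmatrix}.
\]
The upper left block is holomorphic in $\J$, hence bounded on $\J_0$. By regularity, it is bounded from $L^2_s$ to $L^2_{-s}$ on the rest of $\J$. The difference $\cP^N-\tilde\cP$ does not depend on $\lambda$, and it tends to zero as an operator from $L^2_{-s}\times\C^k$ to $L^2_s\times\C^k$. The Neumann series argument of Theorem \ref{th:disks} shows that $\cP^N$ is invertible on $\J$ for large $d$, with
\begin{equation}\label{eq:PNbound}
\sup_{\lambda\in\J}\|\cP^N(\lambda)^{-1}\|_{L^2_s\times\C^k\to L^2_{-s}\times\C^k}=O(1).
\end{equation}
By Lemma \ref{lem:model}, $\mathsf D$ is invertible on $\J$ and $M=O(1)$.

\emph{Step 4: the radii.} Let $\theta\in(0,1)$ bound all the numbers $|\widehat\Lambda_{nj}-\tilde\Lambda_{nj}|$, $\tau_{nj}$ and $\rho'_n\rho_j$. Let $\alpha_\mu$ be the size of the largest Jordan block at $\mu$. If the index $j$ is the $i$-th of a Jordan chain at $\mu$, set $t_j=\theta^{(i-1)/\alpha_\mu}$. Replace $\phi_j$ by $t_j\phi_j$ and $\psi_n$ by $\psi_n/t_n$, and multiply $\Lambda_{nj}$ and $z_{nj}$ by $t_j/t_n$. This leaves $E^N$ unchanged, and it multiplies $\widehat\Lambda_{nj}$, $\tau_{nj}$ and $\rho_n'\rho_j$ by $t_j/t_n$.

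In a row $n$ belonging to $\mu$, a superdiagonal entry $1$ of $\tilde\Lambda$ becomes $\theta^{1/\alpha_\mu}$, and $\theta t_j/t_n\le\theta^{1/\alpha_\mu}$ for all $j$. Therefore
\begin{equation}\label{eq:theta}
\epsilon_n\le|\lambda_n-\mu|+C\theta^{1/\alpha_\mu}.
\end{equation}
By Step 2 we can let $\theta\to0$.
\end{proof}

\begin{remark}
The counting argument of \cite{Cadiot} uses a homotopy in the period, and invokes norm convergence of the periodic resolvents to the resolvent on $\R^m$. The former are compact and the latter is not, so that this convergence can only be strong. Formula \eqref{eq:resconv} shows that norm convergence holds once the free resolvents are subtracted. Our proofs use no result from \cite{Cadiot}.
\end{remark}

\subsection{The rate for analytic symbols}

\begin{theorem}\label{th:rate}
In the situation of Theorem \ref{th:complete}(b), let $0<a<a'$ and assume the following.
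\begin{enumerate}[(i)]
\item The symbols $l^{-1}$, $b$ and $(l-\mu)^{-1}$, for each eigenvalue $\mu\in\J$, have bounded holomorphic extensions to the tube $\{\zeta\in\C^m:|\im\zeta|_1<a'\}$.
\item We have $r_0+r=O(e^{-ad})$, and both $v=v_0$ and $v=v_d$ satisfy
\[
\jx^{2s}|v-\tv|\le Ce^{-ad}\qquad\text{and}\qquad|v-\tv|\le Ce^{-2a(d-|x|_\infty)} .
\]
\item There is $c>0$, independent of $d$, such that $\|(I+\K_0)f\|_2\ge c\|f\|_2$ for all $f\in\mathcal S$.
\end{enumerate}
Then the bases and the $z_{nj}$ can be chosen such that $\epsilon_n=O(e^{-2ad/\alpha_\mu})$ when $\lambda_n\to\mu$. Here $\alpha_\mu$ is the size of the largest Jordan block at $\mu$.
\end{theorem}

Condition (ii) describes the error made by cutting off an exponentially decaying solution near $\partial\om$. Condition (iii) is a uniform version of the nondegeneracy on which a Newton--Kantorovich existence proof rests.

\begin{proof}
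Fix $a_1\in(a,a')$, and let $\mathcal E_\pm$ be the space with norm $\|e^{\pm a_1|x|_\infty}f\|_2$. Let $c\in C^s_0$ be bounded and holomorphic in the tube. Conjugating $c(D)$ by $e^{\pm a_1x_j}$ shifts its symbol inside the tube. Hence $c(D)$ and its adjoint are bounded on $\mathcal E_+$, and by duality on $\mathcal E_-$. We claim that
\begin{equation}\label{eq:poisson}
\|(c(D_d)-c(D))f\|_{(s)}\le Ce^{-ad}\|f\|_{\mathcal E_+},\qquad
\|(c(D_d)-c(D))f\|_{\mathcal E_-}\le Ce^{-2ad}\|f\|_{\mathcal E_+}.
\end{equation}
Indeed, let $\|f\|_{\mathcal E_+}=1$ and $w=c(D)\one_\om f$. Poisson summation gives
\[
(c(D_d)-c(D))f=\one_\om\sum_{n\ne0}w(\cdot+2dn)-\one_{\R^m\setminus\om}w-c(D)\one_{\R^m\setminus\om}f .
\]
We have $|x|_\infty+|x+2dn|_\infty\ge2d|n|_\infty$, and $|x|_\infty\ge d$ outside $\om$. Thus all three terms are $O(e^{-2a_1d})$ in $\mathcal E_-$. The first is supported in $\overline\om$, so it is $O(d^se^{-a_1d})$ in $L^2_s$. For the other two, we use that $\jx^se^{-a_1|x|_\infty}\le Ce^{-ad}$ outside $\om$. This proves \eqref{eq:poisson}. The same holds for the adjoints.

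Next, the columns of $\tilde\Phi$ belong to $\mathcal E_+$. Indeed, along a Jordan chain we have
\[
\phi+Q(\mu)\tv b(D)\phi=Q(\mu)\B\phi',
\]
where $\phi'$ is zero or the previous vector. Split $\tv$ into a compactly supported part and a uniformly small part, and apply \eqref{eq:split} inductively with $\mathcal E_+\hookrightarrow L^2$. The adjoint equation gives the same conclusion for $\tilde\Psi$.

Let $W$ be any of $B^N-\B$, $K^N-\K$ and $\K_0-\K$. Write $K_d-\K=v_d(b(D_d)-b(D))+(v_d-\tv)b(D)$. Then \eqref{eq:poisson}, (ii) and \eqref{eq:N0} give
\begin{equation}\label{eq:W}
\|W\tilde\Phi\|_{(s)}+\|W^*\tilde\Psi\|_{(s)}=O(e^{-ad}),\qquad\tilde\Psi^*W\tilde\Phi=O(e^{-2ad}).
\end{equation}
In particular, $T_d^N\tilde\Phi_\mu=\B\tilde\Phi_\mu(\tilde\Lambda_\mu-\lambda)+O(e^{-ad})$ in $L^2_s$ on the circle around $\mu$. By \eqref{eq:resconv}, $(T_d^N)^{-1}$ is uniformly bounded on $L^2_{\pm s}$ there, so that
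\[
(T_d^N)^{-1}\B\tilde\Phi_\mu=\tilde\Phi_\mu(\tilde\Lambda_\mu-\lambda)^{-1}+O(e^{-ad}).
\]
Integrate over the circle, and argue in the same way for the adjoint. The bases of Step 2 then satisfy $\Phi=\tilde\Phi+O(e^{-ad})$ and $\Psi=\tilde\Psi+O(e^{-ad})$ in $L^2_s$. Since $W$ is uniformly bounded on $L^2$, \eqref{eq:W} yields
\begin{equation}\label{eq:W2}
\tilde\Psi^*W\Phi=O(e^{-2ad}),\qquad\Psi^*W\Phi=O(e^{-2ad}).
\end{equation}
Apply $\tilde\Psi_\mu^*$ to the block $\mu$ of \eqref{eq:galerkin}, and then apply $\Psi^*$ to the whole of \eqref{eq:galerkin}. By \eqref{eq:W2} and the normalizations,
\[
\Lambda=\tilde\Lambda+O(e^{-2ad}),\qquad\Psi^*(I+\K)\Phi=\Lambda+O(e^{-2ad}).
\]
It follows that $\rho_j,\rho_n'=O(e^{-ad})$. Gershgorin's theorem for $\Lambda_\mu$, after the scaling of Step 4, gives $|\lambda_n-\mu|=O(e^{-2ad/\alpha_\mu})$.

Finally, by (iii), $P_{\mathcal S}(I+\K_0)^*$ maps $L^2$ onto $\mathcal S$ and has a uniformly bounded right inverse. We can thus choose bounded $z_{nj}$ for which the first term of $\tau_{nj}$ vanishes. Then $\tau_{nj}=O(e^{-2ad})$, and Lemma \ref{lem:dual} gives $\widehat\Lambda=\tilde\Lambda+O(e^{-2ad})$. We conclude by \eqref{eq:theta} with $\theta=Ce^{-2ad}$.
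\end{proof}

\begin{remark}
For $k=1$ one may also move the center to $\lambda_1=\widehat\Lambda_{11}$. The radius is then $\tau_{11}+M\rho_1'\rho_1/(1-\eta M)$. Under (iii) alone, this is quadratic in $r_0$, $r$ and the residuals, even for symbols which are merely continuous.
\end{remark}

\subsection{Evaluation of $M$ up to the essential spectrum}\label{sec:M}

The norm $\|Q(\lambda)\|_{s\to-s}$ blows up at an edge of $\Sigma$ when $m\le2$, even though $M$ may be finite. The next result removes this singularity by enlarging the matrix $\mathsf D$. The splitting \eqref{eq:Qsplit} is of the standard type used in \cite{JK,JN}.

\begin{prop}\label{prop:M}
Let $s>2+m/2$. Suppose that $l$ is smooth, that the eigenvalues of each $l(\xi)$ are real and simple, and that every critical point of an eigenvalue branch is a nondegenerate local extremum. Let $\lambda_0\in\C$, and let $\mathcal U$ be the intersection of a small closed disk centered at $\lambda_0$ with the closed upper or lower half-plane. Then, on $\mathcal U\cap\sigma_0$,
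\begin{equation}\label{eq:Qsplit}
Q(\lambda)=Q_0(\lambda)+Z\Theta(\lambda)^{-1}Z' .
\end{equation}
Here $Q_0:\mathcal U\to\mathcal B(L^2_s,L^2_{-s})$ is H\"older continuous, $\Theta$ is a diagonal matrix of some size $q\ge0$ which is continuous on $\mathcal U$, $Z:\C^q\to L^2_{-s}$ is injective and $Z':L^2_s\to\C^q$ is surjective. Wherever $\mathsf D$ is invertible,
\begin{equation}\label{eq:Dtilde}
E^N=Q_0-\begin{pmatrix}Q_0X&Z\end{pmatrix}\widetilde{\mathsf D}^{-1}\begin{pmatrix}YQ_0\\Z'\end{pmatrix},\qquad
\widetilde{\mathsf D}\bydef\begin{pmatrix}\diag(I,0)+YQ_0X&YZ\\Z'X&-\Theta\end{pmatrix}.
\end{equation}
In the situation of Theorem \ref{th:complete}(b), for large $d$, the matrix $\widetilde{\mathsf D}$ is invertible on the closure of $\mathcal U\cap\J$.
\end{prop}
\begin{proof}
The symbol of $Q$ is $\sum_je_j\varpi_j/(e_j-\lambda)$, where $e_j(\xi)$ and $\varpi_j(\xi)$ are the eigenvalues and eigenprojections of $l(\xi)$. The level sets $\{e_j=\lambda_0\}$ are compact. We use a partition of unity near them. The remaining part of the symbol lies in $I+C_0^s$ and is holomorphic near $\lambda_0$.

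For the local pieces we use the Plemelj--Privalov theorem \cite{Mus}: the Cauchy transform of a compactly supported $C^{1/2}$ function on $\R$ is $C^{1/2}$ on each closed half-plane, with a proportional norm for fixed support.

Near a noncritical point, take $t=e_j-\lambda_0$ as a coordinate. The convolution kernel of that piece is the Cauchy transform in $t$ of a density with Lipschitz norm $O(\jx)$.

Near a critical point $\xi_i$, take Morse coordinates $\zeta$, in which $e_j=\lambda_0\pm|\zeta|^2$, and a cutoff $\chi(|\zeta|^2)\ge0$ equal to $1$ near $0$. The kernel is
\[
\int_0^\infty\frac{t^{m/2-1}\chi(t)H(t,x)}{\lambda_0\pm t-\lambda}\,dt ,
\]
where $H(t,x)$ is a constant times the mean of $e^{ix\cdot\xi(\zeta)}e_j\varpi_j|\det\xi'(\zeta)|$ over $|\zeta|^2=t$. Linear terms in $\zeta$ have mean zero, so that $|\partial_tH|\le C\jx^2$. Hence $t^{m/2-1}\chi(t)(H(t,x)-H(0,x))$, extended by zero to $t\le0$, has $C^{1/2}$ norm $O(\jx^2)$.

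A kernel bounded by $\langle x-y\rangle^2$ defines a Hilbert--Schmidt operator from $L^2_s$ to $L^2_{-s}$. All the contributions so far can therefore be put in $Q_0$. There remains, for each of the finitely many critical points, the rank one kernel $H(0,x-y)$ multiplied by
\[
\Theta_i(\lambda)^{-1}\bydef\int_0^\infty\frac{t^{m/2-1}\chi(t)}{\lambda_0\pm t-\lambda}\,dt .
\]
At $\lambda_0$, this integral has an inverse square root singularity if $m=1$ and a logarithmic one if $m=2$. It is continuous and nonzero there if $m\ge3$. In all cases $\Theta_i$ is continuous on $\mathcal U$. The plane waves $e^{ix\cdot\xi_i}$ are linearly independent, and \eqref{eq:Qsplit} follows.

The Schur complement of $-\Theta$ in $\widetilde{\mathsf D}$ is $\mathsf D$. In the proof of Lemma \ref{lem:model}, add the unknown $\gamma=-\Theta^{-1}Z'(h-Xw)$, so that $f=Q_0(h-Xw)-Z\gamma$. This gives \eqref{eq:Dtilde}.

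For the last claim, it suffices to bound $\widetilde{\mathsf D}^{-1}$ on $\mathcal U\cap\J$. Let $\widetilde{\mathsf D}(w,\gamma)=(\alpha,\alpha')$ have norm one, with $w=(y,c)$. Choose $h$ bounded in $L^2_s$ with $Z'h=\alpha'$, and let
\[
f=Q(h-Xw)=Q_0(h-Xw)-Z\gamma .
\]
Then $Yf-(y,0)=YQ_0h-\alpha$ is bounded. Hence $\cP^N(f,c)=(h+K^Nf-y,\Psi^*\B f)$ is bounded in $L^2_s\times\C^k$. By \eqref{eq:PNbound}, $(f,c)$ is bounded in $L^2_{-s}\times\C^k$. This bounds $y$, then $Z\gamma$, and finally $\gamma$.
\end{proof}

By \eqref{eq:Dtilde}, $\|E^N\|\le\|Q_0\|+\|E^N-Q_0\|$ in the norm of $\mathcal B(L^2_s,L^2_{-s})$. The first term depends only on the symbol. The second is the norm of an explicit finite rank operator, which is continuous on a compact set of values of $\lambda$. The sum exceeds $\|E^N\|$ by at most $2\|Q_0\|$. Using it for $M$ therefore preserves Theorems \ref{th:complete} and \ref{th:rate}. If $\overline\J\subset\sigma_0$, the same applies under Assumption \ref{ass:1} alone, with $s=0$ and $Q_0=Q$.

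\section{Applications}\label{sec:appl}

\subsection{An explicit example: optimality of the rate}\label{sec:example}

Let $m=1$, $s=0$ and $\F(u)=u''-4u+6u^2$, with $\tu=\sech^2x$. The operator $\A=\partial_x^2-4+12\sech^2x$ has essential spectrum $(-\infty,-4]$ and simple eigenvalues $5$, $0$ and $-3$. The eigenfunction at $-3$ is $\varphi=5\sech^3x-4\sech x$. Let $\J=B_{1/2}(-3)$.

Let $\chi_d\in C_c^\infty(\om)$ be an even cutoff, equal to $1$ for $|x|\le d-1$, with derivatives bounded uniformly in $d$. As in Remark \ref{rem:data}, choose a real even trigonometric polynomial $u_0$ on $\om$, extended by zero, with $\|u_0-\chi_d\tu\|_{H^2(\R)}\le e^{-4d}$. Then $v_d=v_0=12u_0$, and we take $r_0,r=O(e^{-2d})$.

\begin{prop}\label{prop:sharp}
For these data, the eigenvalue of $A^N$ in $\J$ satisfies
\[
\lambda_1=-3+(48+o(1))e^{-2d}.
\]
Theorem \ref{th:disks} applies with $\epsilon_1=O(e^{-2ad})$ for every $a<1$. The corresponding radius in \cite[Theorem 4.3]{Cadiot} is at least $ce^{-d}$, for any Jordan domain containing $-3$.
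\end{prop}
\begin{proof}
Since $l+3=-(1+\xi^2)$, conditions (i) and (ii) of Theorem \ref{th:rate} hold for every $a<1$. The kernel of $\A$ is spanned by the odd function $\tu'$, so (iii) holds with $\mathcal S$ the space of even functions. This gives the bound on $\epsilon_1$.

Let $\varphi^{\rm per}=\one_\om\sum_n\varphi(\cdot+2dn)$. From $\varphi=-8e^{-|x|}+O(e^{-3|x|})$ we get
\[
\sum_{n\ne0}\varphi(x+2dn)=-16e^{-2d}\cosh x+O(e^{-3d})\qquad\text{uniformly on }\om .
\]
Consequently, in $L^2(\om)$,
\[
(DF_d(U_0)+3)\varphi^{\rm per}=\sum_n\big(v_0-\tv(\cdot+2dn)\big)\varphi(\cdot+2dn)=-192e^{-2d}\sech x+O(e^{-3d}).
\]
The eigenvector $\varphi_d=B^N\phi_1$ of $A^N$ tends to $\varphi$ in $L^2$. By \eqref{eq:N0} and \eqref{eq:galerkin}, it satisfies $(DF_d(U_0)-\lambda_1)\varphi_d=O(e^{-d^2})$. Pairing the last display with $\varphi_d$ and using self-adjointness gives
\[
(\lambda_1+3)(\|\varphi\|_2^2+o(1))=-192e^{-2d}\big((\sech,\varphi)_2+o(1)\big).
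\]
Since $\|\varphi\|_2^2=16/3$ and $(\sech,\varphi)_2=-4/3$, the expansion of $\lambda_1$ follows.

In the notation of \cite[Lemma 4.1]{Cadiot}, the radius there is at least $|\lambda_n+t|\,\|P^N\|_2\,\mathcal Z_{u,3}$. The $n$-th row of $P^{-1}$ has norm at least $1/\|P^N\|_2$, and $|l+3|\ge1$. Evaluating the supremum in $\mathcal Z_{u,3}$ at $-3$, we see that the radius is at least the norm of the operator on $L^2(\om)$ with kernel
\[
\tfrac12\sum_{j\ne0}e^{-|x-y+2dj|}v_0(y).
\]
The image of $\one_{[0,1]}$ under this operator is at least $ce^{-d}$ on $[d-1,d]$.
\end{proof}

\subsection{The Whitham equation and the Gray--Scott model}

For the capillary-gravity Whitham equation in \cite[Section 5.2]{Cadiot}, the symbol is
\[
l(\xi)=\sqrt{(1+\xi^2/2)\tanh(\xi)/\xi}-0.8 .
\]
Its only critical point is a nondegenerate minimum at $0$. For the planar Gray--Scott model in \cite[Section 5.3]{Cadiot}, $l(\xi)$ has the distinct real eigenvalues $-1-|\xi|^2/9$ and $-10-|\xi|^2$. In both cases $g=I$, and $b=l^{-1}$ is a smooth symbol of negative order. Hence Assumption \ref{ass:1} holds and $\beta<\infty$ for every $s$, and Proposition \ref{prop:M} applies with $s=4$.

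We may therefore take $\J=B_R(0)\setminus\Sigma$ for any $R>0$. Given convergent data, the method certifies the entire spectrum in this set exactly when the set is $s$-regular. Regularity does not have to be known in advance, since a successful verification proves it. We have not run the verification for the particular solutions of \cite{Cadiot}.

\subsection{The planar Swift--Hohenberg PDE}

For \eqref{eq:SH} we have $\Sigma=(-\infty,-\mu]$. Theorem \ref{th:complete} shows that the spectrum in $(-\mu+\delta,\infty)$ can be certified whenever $\delta>0$ and $-\mu+\delta$ is not an eigenvalue. We now prove Theorem \ref{th:SH}. It implies that a set containing an interval $(-\mu,-\mu+\varepsilon)$ is never $s$-regular.

We have $D\F(\tu)=-\mu-H$, where
\[
H\bydef(I+\Delta)^2+V,\qquad V\bydef2\nu_1\tu+3\nu_2\tu^2 .
\]
The symbol of $(I+\Delta)^2$ attains its minimum on a circle. For such operators, potentials $V\le0$ which are not identically zero are known to create infinitely many negative eigenvalues \cite{BGP,HS}. Step 1 below is a variant of the variational argument of \cite{BGP}. Our potential is not explicit, and it changes sign in general. We will use the equation for $\tu$ to locate complex poles of $\hat V$, and show that these poles force infinitely many negative directions.

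Let $\mathsf p(\varrho)=(1-\varrho^2)^2+\mu$. Its four roots are $\pm\kappa'\pm i\kappa$, where $\kappa,\kappa'>0$ and $1+2\kappa^2=\sqrt{1+\mu}$. Let $\omega(\theta)=(\cos\theta,\sin\theta)$. The complex zeros of $l(\zeta)=-(1-\zeta\cdot\zeta)^2-\mu$ are the points $\varrho\,\omega(\theta)$ with $\mathsf p(\varrho)=0$ and $\theta\in\C$. At such a point, $\nabla l\ne0$ and
\begin{equation}\label{eq:zeros}
|\im(\varrho\,\omega(\theta))|^2=\kappa^2\cosh^2(\im\theta)+\kappa'^2\sinh^2(\im\theta)\ge\kappa^2 .
\end{equation}
Set $W=\nu_1\tu+\nu_2\tu^2$ and $f=W\tu$, so that $\LL\tu=f$. The next lemma says that the leading term of $\tu$ at infinity cannot vanish. It combines a division argument of Rellich type \cite{Hormander} with a Carleman estimate, used as in \cite{KRS}.

\begin{lemma}\label{lem:farfield}
We have $\tu=O(e^{-a|x|})$ for every $a<\kappa$, so that $\hat f$ is holomorphic for $|\im\zeta|<2\kappa$. Moreover, $\hat f(\varrho\,\omega(\theta))\ne0$ for some root $\varrho$ of $\mathsf p$ and some $\theta\in\R$.
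\end{lemma}
\begin{proof}
Suppose that a function is holomorphic for $|\im\zeta|<a'$ and is $O((1+|\zeta|)^{-4})$ on each smaller tube. Shifting the contour shows that its inverse Fourier transform is $O(e^{-a|x|})$ for all $a<a'$. By \eqref{eq:zeros}, this applies to $b=1/l$ with $a'=\kappa$. We have $\tu=\check b*(W\tu)$, and $W$ vanishes at infinity. Split $W$ into a compactly supported part and a small part. Then \eqref{eq:split}, with $e^{-a|x|}L^\infty\hookrightarrow L^\infty$, gives the decay.

Assume now that $\hat f(\varrho\,\omega(\theta))=0$ for all roots $\varrho$ and all real $\theta$. Suppose that $\tu=O(e^{-a|x|})$ with $a>\kappa/2$. Then $\hat f$ is holomorphic for $|\im\zeta|<2a$ and bounded on smaller tubes. By \eqref{eq:zeros}, the values of $\theta$ for which $\varrho\,\omega(\theta)$ lies in this tube form a strip around $\R$. By the identity theorem, $\hat f$ vanishes at all the zeros of $l$ in the tube. Hence $\hat f/l$ is holomorphic there, and $\tu=O(e^{-3a|x|/2})$. By iteration, $\tu$ decays faster than any exponential.

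Fix $\xi_2\in\R$, and let $y(x_1)$ and $F(x_1)$ be the Fourier transforms of $\tu$ and $f$ in $x_2$. Then $l(D_1,\xi_2)y=F$, where $D_1=-i\partial_{x_1}$. Both $y$ and $F$ decay faster than any exponential. By local estimates for this ODE, so do the first four derivatives of $y$. The four roots $\zeta_j$ of $l(\cdot,\xi_2)$ satisfy $\zeta_j^2=1-\xi_2^2\pm i\sqrt\mu$, whence
\[
|\partial_1l(\zeta_j,\xi_2)|=4|\zeta_j|\sqrt\mu\ge4\mu^{3/4}.
\]
By partial fractions, $y=\sum_jy_j/\partial_1l(\zeta_j,\xi_2)$, where $y_j$ is a combination of $y,\dots,y'''$ and $(D_1-\zeta_j)y_j=F$. Let $\tau>0$. Integrating this first order equation from $+\infty$ or from $-\infty$, according to the sign of $\tau-\im\zeta_j$, gives
\[
e^{\tau x_1}|y_j(x_1)|\le\int_\R e^{\tau t}|F(t)|\,dt .
\]
Let $U(t)=\|\tu(t,\cdot)\|_{L^2(\R)}$ and $w(t)=\|W(t,\cdot)\|_\infty$. Minkowski's inequality and Plancherel's identity in $\xi_2$ yield
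\[
\sup_te^{\tau t}U(t)\le\mu^{-3/4}\int_\R e^{\tau t}w(t)U(t)\,dt<\infty .
\]
Suppose that $U=0$ on $(R',\infty)$, where $R'=\infty$ is allowed. Choose $R<R'$ with $\int_R^{R'}w\le\frac12\mu^{3/4}$. The integral over $(R,R')$ is absorbed by the left side, and we get $\sup_te^{\tau t}U(t)\le Ce^{\tau R}$ with $C$ independent of $\tau$. Letting $\tau\to\infty$ shows that $U=0$ on $(R,\infty)$. Since $w\in L^1\cap L^\infty$, we can start from $R'=\infty$ and then continue by steps of fixed length. Thus $\tu=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:SH}]
The operator $H$ is self-adjoint and bounded below, with essential spectrum $[0,\infty)$. By the min-max principle, it suffices to show that its quadratic form is negative definite on subspaces of arbitrarily large dimension.

\emph{Step 1: reduction to Bessel waves.} For $n\ge0$, let
\[
h_n(x)=\frac1{2\pi}\int_0^{2\pi}e^{ix\cdot\omega(\theta)}e^{in\theta}d\theta=i^nJ_n(|x|)e^{in\arg x},
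\qquad\mathfrak q(h,h')\bydef\int_{\R^2}Vh\,\overline{h'} .
\]
We have $(I+\Delta)h_n=0$ and $|h_n|+|\nabla h_n|\le C_n\jx^{-1/2}$. Let $\chi\in C_c^\infty$ equal $1$ near $0$, and let $\chi_R=\chi(\cdot/R)$. If $h$ is a finite combination of the $h_n$, then $\|(I+\Delta)(\chi_Rh)\|_2^2=O(1/R)$. Therefore
\[
(H\chi_Rh,\chi_Rh)_2\to\mathfrak q(h,h)\qquad\text{as }R\to\infty .
\]
It is thus enough to find subspaces of $\operatorname{span}(h_n)$, of arbitrarily large finite dimension, on which $\mathfrak q$ is negative definite.

If $\nu_1=0$, multiplying \eqref{eq:SH} by $\tu$ and integrating shows that $\nu_2<0$. Then $V\le0$, and $V<0$ on an open set. The $h_n$ are analytic and linearly independent, so $\mathfrak q$ is negative definite on their span. From now on we assume $\nu_1\ne0$.

\emph{Step 2: asymptotics near the diagonal.} For $j\in\mathbb Z$, let
\[
V_j(\varrho)=\frac1{2\pi}\int_0^{2\pi}\hat V(\varrho\,\omega(\theta))e^{-ij\theta}d\theta ,
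\]
and define $f_j$ and $(\tu^2)_j$ in the same way. These functions of $\varrho$ have the parity of $j$. The last two are holomorphic for $|\im\varrho|<2\kappa$, and the equation gives
\[
V_j=-2\nu_1\frac{f_j}{\mathsf p}+3\nu_2(\tu^2)_j .
\]
By Lemma \ref{lem:farfield}, some $V_j$ has a pole at a root $\varrho$ of $\mathsf p$, and hence also at $-\varrho$. Using the identity $\omega(\theta)-\omega(\theta+\tau)=2\sin(\frac\tau2)\,\omega(\theta+\frac{\tau-\pi}2)$, we find
\begin{equation}\label{eq:q}
\mathfrak q(h_n,h_{n+j})=\frac1{2\pi}\int_0^{2\pi}e^{in\tau}e^{ij(\tau-\pi)/2}\,V_j\big(2\sin\tfrac\tau2\big)\,d\tau .
\end{equation}
Define $t_*>0$ by $\sinh t_*=\kappa$. The integrand is $2\pi$-periodic and meromorphic for $|\im\tau|<2t_*$. Its poles are among the zeros of $\mathsf p(2\sin\frac\tau2)=(2\cos\tau-1)^2+\mu$, which are simple. In the upper half-plane these zeros are given by $e^{i\tau}\in\{z,\bar z\}$, where
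\[
z+z^{-1}=1+i\sqrt\mu,\qquad|z|=e^{-t_0}<1,\qquad z\notin\R .
\]
They correspond to the two pairs $\pm\varrho$ of roots of $\mathsf p$. Since $2\cosh(\im\tau)=|\cos\tau-1|+|\cos\tau+1|$, we have
\[
\cosh t_0=\frac{\sqrt{1+\mu}+\sqrt{9+\mu}}4<\sqrt{1+\mu}=\cosh2t_* .
\]
Thus $t_0<2t_*$, and we can shift the contour in \eqref{eq:q} past both points. For each fixed $j$, this gives
\begin{equation}\label{eq:asym}
\mathfrak q(h_n,h_{n+j})=\alpha_jz^n+\beta_j\bar z^n+o(|z|^n)\qquad\text{as }n\to\infty,
\end{equation}
and $(\alpha_j,\beta_j)\ne(0,0)$ for at least one $j$.

\emph{Step 3: negative directions.} Because $z\notin\R$, the bounded sequence $|z|^{-n}\mathfrak q(h_n,h_{n+j})$ has Ces\`aro mean zero, and its squared modulus has Ces\`aro mean $|\alpha_j|^2+|\beta_j|^2$.

If $(\alpha_0,\beta_0)\ne(0,0)$, the real sequence $|z|^{-n}\mathfrak q(h_n,h_n)$ therefore has a negative lower limit. In this case we set $w_n=h_n$. Otherwise $\mathfrak q(h_n,h_n)=o(|z|^n)$, and for some $j\ne0$ we have $|\mathfrak q(h_n,h_{n+j})|\ge c|z|^n$ infinitely often. In this case we set $w_n=h_n+\gamma_nh_{n+j}$, where $|\gamma_n|=1$ is chosen to make the cross term equal to $-2|\mathfrak q(h_n,h_{n+j})|$. In both cases, there is $c>0$ such that
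\[
\mathfrak q(w_n,w_n)\le-ce^{-nt_0}\qquad\text{for infinitely many }n .
\]
For these $n$, let $\tilde w_n=w_n/|\mathfrak q(w_n,w_n)|^{1/2}$.

\emph{Step 4: independence of the negative directions.} Choose $t\in(t_0/2,t_*)$. Shifting the contour in the definition of $h_n$ gives $|h_n(x)|\le e^{-nt+|x|\sinh t}$. Since $\sinh t<\kappa$, the function $Ve^{|x|\sinh t}$ is integrable. Hence, for every fixed bounded function $h$,
\[
|\mathfrak q(\tilde w_n,h)|\le Ce^{-n(t-t_0/2)}\longrightarrow0 .
\]
Given $k$, we can thus choose $n_1<\dots<n_k$ successively such that $|\mathfrak q(\tilde w_{n_i},\tilde w_{n_{i'}})|<1/k$ for $i\ne i'$. The diagonal entries of this Hermitian matrix equal $-1$, so it is negative definite. By Step 1, the proof is complete.
\end{proof}

\end{document}
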